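\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\M}{M^{+}(\R^n)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\allowdisplaybreaks
\begin{document}
\title[The exact scope of Brezis--Kamin estimates]{The exact scope of Brezis--Kamin estimates\\ for quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
$$-\Delta_p u=\sigma\,u^q\quad\text{in }\R^n,$$
where $\sigma\ge0$ is a measure and $-\infty<q<p-1$, $q\neq0$. We show that two-sided estimates of Brezis--Kamin type hold if and only if a higher power of the Wolff potential of $\sigma$, shifted by a constant, is comparable to a $p$-superharmonic function. Hence these estimates improve themselves: their validity is governed by one critical value of $q$, which is never attained.

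For arbitrary $\sigma$ we give bounds with optimal Lorentz indices when $q>0$, and an existence criterion with matching bounds when $q<0$. We also prove that, for $q>0$, the size of the Wolff potential determines solvability and the size of solutions if $p\ge2$, but determines neither if $1<p<2$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
-\Delta_pu=\sigma\,u^q&\text{in }\R^n,\\[4pt]
\displaystyle\liminf_{x\to\infty}u(x)=r,&u>0.
\end{array}\right.
\end{equation}
Throughout, $1<p<n$, $q<p-1$, $q\ne0$, $r\ge0$, and $\sigma\neq0$ belongs to the class $\M$ of nonnegative Radon measures. A \emph{solution} is a $p$-superharmonic function $u$ that is finite $\sigma$-a.e., has Riesz measure $u^q\sigma$, and satisfies the second line of \eqref{eq1}. We put
$$m=p-1,\qquad d=n-p,\qquad \gamma=\frac{p-1}{p-1-q},$$
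so that $q\gamma=m(\gamma-1)$ and $1/\gamma=1-q/m$. The Wolff potential of $\sigma$ is
$$\W\sigma(x)=\int_0^\infty\left(\frac{\sigma(B(x,t))}{t^{d}}\right)^{\frac1m}\frac{dt}t .$$
We write $\sigma_E$ for the restriction of $\sigma$ to $E$, $\|\sigma\|$ for its mass, and $f\approx g$ if $C^{-1}f\le g\le Cf$ for a constant $C$.

For $p=2$ and $0<q<1$, Brezis and Kamin \cite{BK} estimated bounded solutions from both sides by powers of the Newtonian potential of $\sigma$. Cao and Verbitsky \cite{CV} extended this to unbounded solutions and $0<q<p-1$. Assuming that $\W\sigma\not\equiv\infty$ and $\sigma(E)\le C\,{\rm cap}_p(E)$ for all compact $E$, they found solutions with
\begin{align}
u&\approx(r+\W\sigma)^\gamma&&\text{if }r>0,\label{BK1}\\
c\,(\W\sigma)^\gamma\le u&\le C\bigl(\W\sigma+(\W\sigma)^\gamma\bigr)&&\text{if }r=0.\label{BK0}
\end{align}
They also showed that a solution satisfying \eqref{BK0} exists if and only if
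\begin{equation}\label{CVcond}
\W\bigl((\W\sigma)^{q\gamma}\sigma\bigr)\le C\bigl(\W\sigma+(\W\sigma)^\gamma\bigr)<\infty\quad\text{a.e.}
\end{equation}

The most general estimate known for $0<q<p-1$ involves a less explicit object. Let $\kappa(\sigma)$ be the supremum of $\|\W\nu\|_{L^q(\sigma)}$ over all probability measures $\nu$, and let
$$\K\sigma(x)=\int_0^\infty\left(\frac{\kappa(\sigma_{B(x,t)})^{q\gamma}}{t^d}\right)^{\frac1m}\frac{dt}t.$$
Problem \eqref{eq1} with $r=0$ is solvable if and only if $\W\sigma\not\equiv\infty$ and $\K\sigma\not\equiv\infty$, and then
\begin{equation}\label{intrinsic}
u\approx(\W\sigma)^\gamma+\K\sigma,
\end{equation}
with constants depending only on $n,p,q$. This is \cite[Theorem 1.1]{CV2} for the minimal solution and \cite[Theorem 1.1]{V} for all solutions; see \cite{PV} for uniqueness results. For $q<0$, Grigor'yan and Verbitsky \cite{GV1,GV2} proved sharp one-sided bounds for linear operators, and two-sided bounds under extra hypotheses. Hara \cite{H} characterized the existence of finite energy solutions and of continuous solutions to the singular quasilinear problem in bounded domains.

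Our first theorem describes all measures for which \eqref{BK1} or \eqref{BK0} holds. In it, constants may depend on $\sigma$ and $r$.

\begin{theorem}\label{thmA}
Let $-\infty<q<p-1$, $q\neq0$, and $r\ge0$. Suppose that $\W\sigma\not\equiv\infty$, and put $V=r+\W\sigma$. The following are equivalent.
\begin{itemize}
\item[(i)] Problem \eqref{eq1} has a solution $u\approx V^\gamma$.
\item[(ii)] For some $s>\max(1,\gamma)$, the function $V^s$ is comparable to a $p$-superharmonic function in $\R^n$.
\item[(iii)] For some $s>\max(1,\gamma)$ and $C>0$,
$$\W\sigma_{\{V>\lambda\}}\le C\lambda^{1-s}V^s\quad\text{in $\R^n$, for all }\lambda>0.$$
\end{itemize}
In this case every solution is comparable to $V^\gamma$. If $q>0$ and $r>0$, these statements are also equivalent to:
\begin{itemize}
\item[(iv)] Problem \eqref{eq1}, with $0$ in place of $r$, has a solution satisfying \eqref{BK0}.
\end{itemize}
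\end{theorem}

Statement (i) trivially gives (ii) with $s=\gamma$; the point is the strict gain in the exponent. It is analogous to Gehring's lemma \cite{G} and to the description of $A_1$ weights by Coifman and Rochberg \cite{CR}. Let $s^*\in[1,\infty]$ be the supremum of those $s$ for which $V^s$ is comparable to a $p$-superharmonic function. The following is immediate.

\begin{cor}\label{cor}
If $s^*=1$, then {\rm(i)} fails for every $q\neq0$. If $s^*>1$, then {\rm(i)} holds exactly when
$$q<q^*=(p-1)\left(1-\frac1{s^*}\right).$$
\end{cor}

Thus \eqref{CVcond} for one $q$ implies \eqref{CVcond} for all smaller positive $q$ and for some larger $q$. Estimate \eqref{BK1} for one negative $q$ implies it for all negative $q$ and for some positive $q$. For $q>0$, \eqref{BK1} and \eqref{BK0} hold for exactly the same measures. When $r>0$, the capacity condition of \cite{CV} forces the extreme value $s^*=\infty$. In contrast, $\sigma=|x|^{-\tau}\chi_{B(0,1)}$ with $p<\tau<n$ has $s^*=(n-p)/(\tau-p)$.

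Next we drop all hypotheses on $\sigma$. For $q>0$ and $\rho>0$, set
$$\Pp_\rho\sigma(x)=\left(\int_0^\infty\Bigl[\lambda^{\gamma-1}\,\W\sigma_{\{\W\sigma>\lambda\}}(x)\Bigr]^\rho\frac{d\lambda}\lambda\right)^{\frac1\rho}.$$
Only ordinary Wolff potentials occur here. The next two theorems are stated for $r=0$; Remark \ref{rmk-r} reduces $r>0$ to that case.

\begin{theorem}\label{thmB}
Let $0<q<p-1$ and $r=0$. If $\Pp_{\min(1,p-1-q)}\sigma\not\equiv\infty$, then \eqref{eq1} is solvable. For every $\sigma$, every solution satisfies
\begin{equation}\label{lorentz}
c\,\Pp_{\max(1,\,p-1)}\sigma\le u\le C\,\Pp_{\min(1,\,p-1-q)}\sigma,
\end{equation}
where $c,C>0$ depend only on $n,p,q$. With such constants, the index on the left cannot be decreased, and the index on the right cannot be increased.
\end{theorem}

For $p=2$, \eqref{lorentz} can be derived from \eqref{intrinsic} and the Lorentz space bounds for $\kappa$ due to Quinn and Verbitsky \cite{QV}, which are the model for this theorem.

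The ideal theorem of Brezis--Kamin type would say that, for \emph{every} $\sigma$, the size of the function $\W\sigma$ determines the size of $u$. This is not visible from \eqref{intrinsic}, because $\K\sigma$ is built from the measure itself. It turns out to be true precisely when $p\ge2$.

\begin{theorem}\label{thmC}
Let $0<q<p-1$ and $r=0$.

{\rm(i)} Let $p\ge2$, and let $\sigma_1,\sigma_2$ be nonzero measures with $\W\sigma_1\le\W\sigma_2$. If \eqref{eq1} has a solution $u_2$ for $\sigma_2$, then it is solvable for $\sigma_1$, and every solution $u_1$ satisfies $u_1\le C(n,p,q)\,u_2$.

{\rm(ii)} Let $1<p<2$. There are nonnegative, compactly supported $\sigma_1,\sigma_2\in L^1(\R^n)$ with $\W\sigma_1\approx\W\sigma_2$ such that \eqref{eq1} is solvable for $\sigma_2$ but not for $\sigma_1$.
\end{theorem}

Finally, we find the counterpart of \eqref{intrinsic} for $q<0$. For a ball $B$ and $\lambda>0$, define
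\begin{align*}
M(B,\lambda)&=\inf_{\nu\in\M}\left\{\|\nu\|+\int_B(\lambda+\W\nu)^q\,d\sigma\right\},\\
\Ss\sigma(x)&=\inf_{\lambda>0}\left\{\lambda+\int_0^\infty\left(\frac{M(B(x,t),\lambda)}{t^d}\right)^{\frac1m}\frac{dt}t\right\}.
\end{align*}
A measure is \emph{diffuse} if it vanishes on sets of zero $p$-capacity.

\begin{theorem}\label{thmD}
Let $q<0$ and $r\ge0$. Problem \eqref{eq1} is solvable if and only if $\sigma$ is diffuse and $\Ss\sigma\not\equiv\infty$. Every solution satisfies $u\approx r+\Ss\sigma$, with constants depending only on $n,p,q$.
\end{theorem}

Section \ref{wolff} contains three lemmas on Wolff potentials, which carry most of the argument. Section \ref{solns} deals with existence and comparison of solutions. The positive results are proved in Section \ref{proofs}. The examples in Section \ref{examples} give the optimality in Theorem \ref{thmB} and prove Theorem \ref{thmC}(ii).

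\section{Wolff potential estimates}\label{wolff}

Put $a=2^{d/m}$ and
$$D_t\omega(x)=\left(\frac{\omega(B(x,t))}{t^d}\right)^{\frac1m},\qquad T_t\omega=\int_t^\infty D_\tau\omega\,\frac{d\tau}\tau,$$
so that $T_0=\W$. Minkowski's inequality gives, for $\W$ and likewise for $T_t$,
\begin{equation}\label{mink}
\bigl\|(\W\omega_k)_k\bigr\|_{\ell^{\max(1,m)}}\le\W\Bigl(\sum_k\omega_k\Bigr)\le\bigl\|(\W\omega_k)_k\bigr\|_{\ell^{\min(1,m)}}.
\end{equation}
If $|x-y|\le t$, then $B(y,\tau)\subset B(x,2\max(t,\tau))$. Therefore
\begin{equation}\label{tail}
T_t\omega(y)\le a\,T_t\omega(x),\qquad \W\omega(y)\le\W\omega_{B(x,2t)}(y)+a\,T_t\omega(x).
\end{equation}
In particular $\W\omega\ge T_t\omega(x)/a$ on $B(x,t)$. Integrating in $t$ gives the known bound (see \cite{CV2})
\begin{equation}\label{iter}
(\W\omega)^s\le C\,\W\bigl((\W\omega)^{m(s-1)}\omega\bigr),\qquad s\ge1.
\end{equation}
By \cite[Lemma 3.1 and Corollary 3.2]{CV2},
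\begin{equation}\label{inf}
T_t\omega(x)\approx\inf_{B(x,t)}\W\omega\approx\operatorname*{ess\,inf}_{B(x,t)}\W\omega.
\end{equation}
Moreover, if $\W\omega\not\equiv\infty$, then $T_t\omega<\infty$ for $t>0$ and $\liminf_{x\to\infty}\W\omega(x)=0$.

By a \emph{potential} we mean a function $h=b+\W\nu$, with $b\ge0$ constant, that is neither identically $0$ nor identically $\infty$. Potentials are positive, lower semicontinuous, and finite outside a set of zero $p$-capacity \cite[Proposition 6.3.12]{AH}. Letting $t\to0$ in \eqref{inf}, we see that an inequality $h_1^s\le Ch_2$ between potentials $(s>0)$ that holds a.e.\ holds everywhere, with a larger constant.

By Wolff's inequality \cite[Section 4.5]{AH}, a measure with $\int\W\omega\,d\omega<\infty$ lies in the dual of the homogeneous Sobolev space $L^{1,p}_0(\R^n)$, and so is diffuse. Consequently, a measure with $\W\omega\not\equiv\infty$ is diffuse if and only if $\W\omega<\infty$ $\omega$-a.e.

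We use the Besicovitch covering theorem in the following form.
\begin{itemize}
\item[(B)] If each $y\in E$ is the center of a ball $B_y\subset G$ with $\omega(B_y)\le A\,\nu(B_y)$, then $\omega(E)\le C(n)A\,\nu(G)$.
\end{itemize}
If $\lambda\W\omega(y)\le\W\nu(y)$ and $\W\omega(y)<\infty$, then such a ball exists with $A=\lambda^{-m}$. So, as in \cite{CV2}, for finite diffuse $\omega$ and $0<q<m$ we have
\begin{gather}
\omega(\{\W\nu\ge\lambda\W\omega\})\le C\lambda^{-m}\|\nu\|,\label{weak}\\
\int\left(\frac{\W\nu}{\W\omega}\right)^qd\omega\le C\,\|\omega\|^{1-q/m}\|\nu\|^{q/m}.\label{kolm}
\end{gather}
The second estimate follows from the first by integration in $\lambda$.

Part (i) of the next lemma is a nonlinear form of the weak domination principle; compare \cite{GV2} for linear kernels.

\begin{lemma}\label{dom}
Let $\omega\in\M$, $\omega\ne0$, and let $h=b+\W\nu$ be a potential.
\begin{itemize}
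\item[(i)] If $E=\{\W\omega<h\}$, then $\W\omega_E\le C(n,p)\,h$.
\item[(ii)] If $\W\omega<\infty$ $\omega$-a.e.\ and $0<\theta<1$, then
$$\W\bigl((h/\W\omega)^{m\theta}\omega\bigr)\le C(n,p,\theta)\,(\W\omega)^{1-\theta}h^\theta.$$
\item[(iii)] If $(\W\omega)^s\le h$ for some $s>1$, then $\omega$ is diffuse.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x$ with $h(x)<\infty$. Let $E_1=E\cap\{h\le2ah(x)\}$ and $E_2=E\setminus E_1$. The set $E_1$ lies in the closed set $F=\{\W\omega\le2ah(x)\}$. If $F\neq\emptyset$, take $y\in F$ nearest to $x$ and put $t=|x-y|$. By \eqref{tail},
$$\W\omega_{E_1}(x)=T_t\omega_{E_1}(x)\le a\W\omega(y)\le2a^2h(x).$$
Now let $t>0$ and $y\in E_2\cap B(x,t)$. Then $b+T_t\nu(y)\le ah(x)<h(y)/2$, and hence
$$\int_0^tD_\tau\nu(y)\,\frac{d\tau}\tau\ge\frac{h(y)}2>\frac{\W\omega(y)}2.$$
Thus $\omega(B(y,\tau))\le2^m\nu(B(y,\tau))$ for some $\tau<t$. By (B), $\omega(E_2\cap B(x,t))\le C\nu(B(x,2t))$. It follows that $\W\omega_{E_2}(x)\le C\W\nu(x)$.

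(ii) Fix $x$ at which $h$ and $\W\omega$ are finite. Put $\tau=h(x)/\W\omega(x)$ and $G_k=\{h>2^k\tau\W\omega\}$. Then $\omega$-a.e.
$$(h/\W\omega)^{m\theta}\le\tau^{m\theta}\Bigl(1+\sum_{k\ge0}2^{(k+1)m\theta}\chi_{G_k}\Bigr).$$
By (i), $\W\omega_{G_k}(x)\le C2^{-k}\W\omega(x)$. Now sum using \eqref{mink}.

(iii) By \eqref{inf}, $(T_t\omega)^s\le C(b+T_t\nu)$. If $\W\omega(y)=\infty$, it follows that $T_t\nu(y)/T_t\omega(y)\to\infty$ as $t\to0$. So for each $\delta>0$ there is $\tau<1$ with $\omega(B(y,\tau))\le\delta\,\nu(B(y,\tau))$. By (B), every bounded part of $\{\W\omega=\infty\}$ is $\omega$-null.
\end{proof}

The next lemma is the key to Theorem \ref{thmA}. Its last step is Widman's hole-filling device \cite{Wi}.

\begin{lemma}\label{improve}
Let $V=r+\W\sigma\not\equiv\infty$ and $s>1$. Suppose that
\begin{equation}\label{hyp}
\W\bigl(V^{m(s-1)}\sigma\bigr)\le A\,V^s.
\end{equation}
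Then there are $s_1>s$ and $C$, depending only on $n,p,s,A$, such that
\begin{equation}\label{gain}
\W\bigl(V^{m(s'-1)}\sigma\bigr)\le C\,V^{s'-1}\,\W\sigma,\qquad s\le s'\le s_1.
\end{equation}
Moreover, $V^{s_1}$ is comparable to a potential.
\end{lemma}

\begin{proof}
Put $\mu=V^{m(s-1)}\sigma$, and let $\nu_\lambda$ be the restriction of $\mu$ to $\{\lambda/N<V\le N\lambda\}$. Fix $x$ with $V(x)<\infty$. We claim that, for suitable $N,L\ge2$ depending only on $n,p,s,A$,
\begin{equation}\label{hole}
\W\mu_{\{V>N\lambda\}}(x)\le C\,\W\nu_\lambda(x)\qquad\text{whenever }\lambda\ge LV(x).
\end{equation}

Let $V(y)>N\lambda$. Since $\lambda\ge r$, we have $\W\sigma(y)>\lambda$, so $T_\rho\sigma(y)=\lambda$ for some $\rho>0$. By \eqref{inf} and \eqref{hyp},
\begin{equation}\label{stop1}
T_\rho\mu(y)\le CA\inf_{B(y,\rho)}V^s\le C_1\lambda^s,
\end{equation}
with $C_1$ independent of $N$ and $L$. Consequently
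$$T_\rho\sigma_{\{V>N\lambda\}}(y)\le(N\lambda)^{1-s}T_\rho\mu(y)\le C_1N^{1-s}\lambda.$$
Lemma \ref{dom}(i) with a constant $h$ gives $T_\rho\sigma_{\{V\le\lambda/N\}}(y)\le C\lambda/N$. By \eqref{mink} we can therefore fix $N$ so large that $T_\rho\sigma_{\{\lambda/N<V\le N\lambda\}}(y)\ge c\lambda$. Then
\begin{equation}\label{stop2}
T_\rho\nu_\lambda(y)\ge2c_2\lambda^s,\qquad\text{where }2c_2=cN^{1-s}.
\end{equation}
Suppose in addition that $y\in B(x,t)$. By \eqref{tail} and \eqref{hyp},
$$T_t\nu_\lambda(y)\le a\W\mu(x)\le aAL^{-s}\lambda^s\le c_2\lambda^s,$$
once $L$ is large. Together with \eqref{stop1} and \eqref{stop2}, this shows that $\rho<t$ and
$$\int_\rho^tD_\tau\nu_\lambda(y)\,\frac{d\tau}\tau\ge c_2\lambda^s\ge\frac{c_2}{C_1}\int_\rho^tD_\tau\mu(y)\,\frac{d\tau}\tau.$$
Hence $\mu(B(y,\tau))\le(C_1/c_2)^m\nu_\lambda(B(y,\tau))$ for some $\tau<t$. By (B),
$$\mu(\{V>N\lambda\}\cap B(x,t))\le C\,\nu_\lambda(B(x,2t))\qquad\text{for all }t>0.$$
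This proves \eqref{hole}.

Let $f(\lambda)=\W\mu_{\{V>\lambda\}}(x)$ and $e=\max(1,m)$. For $\lambda\ge LV(x)$, the left inequality in \eqref{mink} and \eqref{hole} give
$$f(\lambda/N)^e\ge f(N\lambda)^e+(\W\nu_\lambda(x))^e\ge(1+c)f(N\lambda)^e.$$
Put $\lambda_k=N^{2k+1}LV(x)$. Then $f(\lambda_k)\le\delta^kf(\lambda_0)$ for $k\ge0$, with $\delta=(1+c)^{-1/e}<1$. Another use of \eqref{hole} yields
$$f(\lambda_0)\le C\,\W\mu_{\{V\le\lambda_0\}}(x)\le C\lambda_0^{s-1}\W\sigma(x).$$
For $\varepsilon\ge0$ we have
$$V^{m\varepsilon}\le\lambda_0^{m\varepsilon}\chi_{\{V\le\lambda_0\}}+\sum_{k\ge0}\lambda_{k+1}^{m\varepsilon}\chi_{\{V>\lambda_k\}}.$$
Multiply by $\mu$ and apply \eqref{mink}. This gives \eqref{gain} with $s'=s+\varepsilon$, provided $N^{2(s_1-s)}\delta<1$. At points where $V=\infty$ there is nothing to prove.

Finally, \eqref{iter} and \eqref{gain} show that $V^{s_1}\approx r^{s_1}+\W(V^{m(s_1-1)}\sigma)$.
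\end{proof}

For $p=2$, the following lemma reflects the symmetry of the Newtonian kernel and the superharmonicity of $h^q$. For $p<2$ it is false, as Section \ref{examples} shows.

\begin{lemma}\label{order}
Let $m\ge1$ and $0<q<m$. Let $\omega_1,\omega_2$ be finite measures such that $\omega_1$ is diffuse and $\W\omega_1\le\W\omega_2$ $\omega_1$-a.e. Then, for every potential $h=\W\nu$,
$$\int h^q\,d\omega_1\le C(n,p,q)\int h^q\,d\omega_2.$$
\end{lemma}

\begin{proof}
First let $\omega\neq0$ be a finite measure carried by the closed set $F=\{h\le\tau\}$, and put $\widehat\omega=\tau^m\omega+(\W\omega)^m\nu$. We claim that
\begin{equation}\label{product}
h\,\W\omega\le2a\,\W\widehat\omega,\qquad\|\widehat\omega\|\le C\tau^m\|\omega\|.
\end{equation}
Let $\delta(y)={\rm dist}(y,F)$. Then $D_t\omega(y)=0$ for $t\le\delta(y)$, and $T_{\delta(y)}\nu(y)\le a\tau$ by \eqref{tail}. By Fubini's theorem and \eqref{tail},
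$$h\,\W\omega=\int_0^\infty\bigl(T_t\nu\,D_t\omega+T_t\omega\,D_t\nu\bigr)\frac{dt}t\le a\tau\W\omega+a\W\bigl((\W\omega)^m\nu\bigr).$$
This is the first claim. For $y\in{\rm supp}\,\nu$, H\"older's inequality on $(\delta(y),\infty)$ gives
$$(\W\omega(y))^m\le(a\tau)^{m-1}\int_0^\infty\frac{\omega(B(y,t))}{t^d}\,(D_{2t}\nu(y))^{1-m}\,\frac{dt}t.$$
If $|y-z|<t$, then $D_{2t}\nu(y)\ge D_t\nu(z)/a$. Since $1-m\le0$, integration against $d\nu(y)$ and Fubini's theorem yield
$$\int(\W\omega)^md\nu\le(a^2\tau)^{m-1}\int\!\!\int_0^\infty D_t\nu(z)\,\frac{dt}t\,d\omega(z)\le C\tau^m\|\omega\|.$$
So \eqref{product} holds.

For $j\in\mathbb Z$, let $\omega^j$ and $\eta_j$ be the restrictions of $\omega_2$ to $\{2^{j-1}<h\le2^j\}$ and $\{h>2^j\}$. Form $\widehat{\omega^j}$ with $\tau=2^j$. Choose $\varepsilon>0$ with $(1-\varepsilon)m>q$, and put
$$\nu_k=\eta_k+2^{-km}\sum_{j\le k}2^{\varepsilon m(k-j)}\,\widehat{\omega^j}.$$
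On $\{h>2^k\}$, estimates \eqref{mink} and \eqref{product} give
$$\W\omega_2\le\W\eta_k+C2^{-k}\sum_{j\le k}\W\widehat{\omega^j}\le\Bigl(1+C\sum_{j\le k}2^{-\varepsilon(k-j)}\Bigr)\W\nu_k.$$
By \eqref{weak} and \eqref{product},
$$\omega_1(\{h>2^k\})\le C\|\nu_k\|\le C\,\omega_2(\{h>2^k\})+C\sum_{j\le k}2^{-(1-\varepsilon)m(k-j)}\|\omega^j\|.$$
Multiplying by $2^{kq}$ and summing over $k\in\mathbb Z$ finishes the proof.
\end{proof}

\section{Solutions of the quasilinear equation}\label{solns}

We need three known facts.
\begin{itemize}
\item If $u$ is $p$-superharmonic in $\R^n$, with Riesz measure $\omega$ and $\liminf_{x\to\infty}u=r$, then by \cite{KM}
\begin{equation}\label{KM}
K^{-1}\W\omega\le u-r\le K\,\W\omega,\qquad K=K(n,p)\ge1.
\end{equation}
\item If $\W\omega\not\equiv\infty$, such a function exists with $r=0$. If $\omega$ is also diffuse, there is a minimal one, denoted by $\mathcal G\omega$, and it is nondecreasing in $\omega$ \cite[Section 3]{PV}.
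\item If nonnegative $p$-superharmonic functions increase to a function $u\not\equiv\infty$, then $u$ is $p$-superharmonic and the Riesz measures converge weakly to that of $u$ \cite{TW}.
\end{itemize}
In particular, a positive function is comparable to a $p$-superharmonic function if and only if it is comparable to a potential.

\subsection{Sub-natural growth}
For $r=0$, the next lemma is essentially contained in \cite{CV2,V}. We give a short proof for all $r\ge0$.

\begin{lemma}\label{expos}
Let $0<q<m$. Suppose that a positive Borel function $w\not\equiv\infty$ satisfies $r+\W(w^q\sigma)\le Aw$. Then \eqref{eq1} is solvable, and every solution satisfies
$$c(n,p,q)\,(\W\sigma)^\gamma\le u\le C(n,p,q,A)\,w.$$
\end{lemma}

\begin{proof}
Replacing $w$ by $r+\W(w^q\sigma)$ and changing $A$, we may assume that $w$ is a potential. The measure $\omega=w^q\sigma$ is locally finite, so $\W\omega\le Aw<\infty$ $\sigma$-a.e. Hence $\omega$ and $\sigma$ are diffuse. For any potential $h$, Lemma \ref{dom}(ii) with $\theta=q/m$ gives
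\begin{equation}\label{hq}
\W(h^q\sigma)\le C\,\W\bigl((h/\W\omega)^q\omega\bigr)\le C\,w^{1/\gamma}h^{q/m}.
\end{equation}
The choice $h=1$ shows that $(\W\sigma)^\gamma\le Cw$. By \eqref{KM}, any solution can serve as $w$, which proves the lower bound.

Given a solution $u$, take $h=r+\W(u^q\sigma)\approx u$. By \eqref{hq} and $r\le\min(Aw,h)$, we get $h\le Cw^{1/\gamma}h^{q/m}$. Thus $h\le Cw$ a.e., and hence everywhere.

For existence, put $u_0=c(\W\sigma)^\gamma$ and $u_{j+1}=r+\mathcal G(u_j^q\sigma)$. If $c$ is small, then $u_0\le u_1$ by \eqref{iter} and \eqref{KM}. If $C$ is large, then $u_j\le Cw$ for all $j$ by induction, because $q<m$. So $u_j$ increases to a $p$-superharmonic function $u$, whose Riesz measure is $u^q\sigma$ by monotone convergence. Since $0\le u-r\le C\W\omega$, the condition at infinity holds.
\end{proof}

\begin{rmk}\label{rmk-r}
Let $q>0$. Any solution $u^{(r)}$ of \eqref{eq1} is an admissible $w$ for $r=0$. Conversely, if $u^{(0)}$ is a solution for $r=0$, then $w=r+u^{(0)}$ satisfies
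$$\W(w^q\sigma)\le C\bigl(r^{q/m}\W\sigma+u^{(0)}\bigr)\le Cw.$$
So solvability does not depend on $r$, and $u^{(r)}\approx r+u^{(0)}$.
\end{rmk}

\subsection{Singular problems}
Let $q<0$, and let $h$ be a potential. Then
\begin{equation}\label{negcomp}
\omega\le A\,(r+\W\omega)^q\sigma\quad\Longrightarrow\quad\W\omega\le C\Bigl(h+\W\bigl((r+h)^q\sigma\bigr)\Bigr),
\end{equation}
where $C=C(n,p,A)$. Indeed, Lemma \ref{dom}(i) handles the part of $\omega$ on $\{\W\omega<h\}$, and on the complement $\omega\le A(r+h)^q\sigma$.

\begin{lemma}\label{exneg}
Let $q<0$, let $\sigma$ be diffuse, and let $h=b+\W\nu$ be a potential with $\W(h^q\sigma)\not\equiv\infty$. Then \eqref{eq1} is solvable, and every solution satisfies
$$u\le r+C(n,p,q)\bigl(h+\W(h^q\sigma)\bigr).$$
\end{lemma}

\begin{proof}
The bound follows from \eqref{KM} and \eqref{negcomp} with $\omega=u^q\sigma$.

For existence we use a monotone regularization, as in \cite{BO,H}. Let $\sigma_k$ be the restriction of $\sigma$ to the set of $x\in B(0,k)$ with $\int_0^1D_t\sigma(x)\,dt/t\le k$. Since $\sigma$ is diffuse, $\sigma_k\uparrow\sigma$. Each $\sigma_k$ has finite energy, so it lies in the dual of $L_0^{1,p}(\R^n)$.

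Define $\Phi_k$ by $\Phi_k(0)=0$ and $\Phi_k'(t)=(r+1/k+t^+)^q$; it is concave and Lipschitz. The functional
$$z\mapsto\frac1p\int|\nabla z|^pdx-\int\Phi_k(z)\,d\sigma_k$$
is convex, continuous and coercive on $L^{1,p}_0(\R^n)$. Its minimizer $z_k$ satisfies
$$-\Delta_pz_k=\omega_k:=\Phi_k'(z_k)\,\sigma_k.$$
Thus $z_k\ge0$ has a $p$-superharmonic representative. Since $z_k\in L^{np/(n-p)}(\R^n)$, its lower limit at infinity is $0$, and $z_k\approx\W\omega_k$ by \eqref{KM}. On $\{z_k>z_{k+1}\}$ we have $\omega_k\le\omega_{k+1}$. Testing with $(z_k-z_{k+1})^+$ therefore gives $z_k\le z_{k+1}$.

Apply \eqref{negcomp} to $\omega_k$ and the potential $\varepsilon+\W\nu\ge c_\varepsilon h$. It follows that $z=\lim z_k$ satisfies
$$z\le C\varepsilon+C_\varepsilon\W(\nu+h^q\sigma)\qquad\text{for every }\varepsilon>0.$$
So $z$ is $p$-superharmonic and finite $\sigma$-a.e., and $\liminf_{x\to\infty}z=0$. If $\sigma_{k_0}\ne0$, the densities $\Phi_k'(z_k)$ with $k\ge k_0$ are dominated by the locally bounded function $z_{k_0}^q$. Hence $\omega_k\to(r+z)^q\sigma$ weakly, and $u=r+z$ solves \eqref{eq1}.
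\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB}, \ref{thmC}(i), and \ref{thmD}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i)$\Rightarrow$(ii). If $q>0$, then (i) and \eqref{KM} give \eqref{hyp} with $s=\gamma>1$, and Lemma \ref{improve} applies.

If $q<0$, we exchange the roles of $\sigma$ and $\omega=u^q\sigma$. Put $U=r+\W\omega$, so that $U\approx u\approx V^\gamma$. Then $U^{m(1/\gamma-1)}\omega=U^{-q}\omega\approx\sigma$, whence
$$\W\bigl(U^{m(1/\gamma-1)}\omega\bigr)\le CV\le CU^{1/\gamma}.$$
Apply Lemma \ref{improve} to $\omega$ with $s=1/\gamma>1$. For some $s_1>1/\gamma$, the function $U^{s_1}\approx V^{\gamma s_1}$ is comparable to a potential.

(ii)$\Rightarrow$(iii). Let $h\approx V^s$ be a potential. By Lemma \ref{dom}(iii), $V<\infty$ $\sigma$-a.e. On $\{\lambda<V<\infty\}$ we have $\W\sigma<\lambda^{1-s}V^s\le C\lambda^{1-s}h$. Lemma \ref{dom}(i) now gives (iii).

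(iii)$\Rightarrow$(i). Let $q>0$ and $V(x)<\infty$, and put $\lambda_k=2^kV(x)$. Then
$$V^{q\gamma}\le\lambda_0^{q\gamma}+\sum_{k\ge0}\lambda_{k+1}^{q\gamma}\chi_{\{V>\lambda_k\}},$$
while (iii) gives $\lambda_{k+1}^{\gamma-1}\W\sigma_{\{V>\lambda_k\}}(x)\le C2^{k(\gamma-s)}V(x)^\gamma$. By \eqref{mink}, $\W(V^{q\gamma}\sigma)\le CV^\gamma$. Lemma \ref{expos} with $w=V^\gamma$, together with $u\ge r$, shows that solutions exist and that all of them are comparable to $V^\gamma$.

Now let $q<0$, so that $0<\gamma<1$. Letting $\lambda\to\infty$ in (iii), we see that $V<\infty$ $\sigma$-a.e., so $\sigma$ is diffuse. Put $\mu=V^{q\gamma}\sigma$. Lemma \ref{dom}(ii) with $h=1$ and $\theta=1-\gamma$ gives $\W\mu\le CV^\gamma$.

For the reverse bound, let $V(x)<\infty$. By (iii), $\W\sigma_{\{V>NV(x)\}}(x)\le CN^{1-s}V(x)$. For a large constant $N$, it follows from \eqref{mink} that
$$V(x)\le C\bigl(r+\W\sigma_{\{V\le NV(x)\}}(x)\bigr)\le CV(x)^{1-\gamma}\bigl(r^\gamma+\W\mu(x)\bigr).$$
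Thus the potential $r+\W\mu$ is comparable to $V^\gamma$ a.e., and hence everywhere. By Lemma \ref{exneg}, solutions exist and satisfy $u\le CV^\gamma$. Also $\mu\le C(r+\W\mu)^q\sigma$. Applying \eqref{negcomp} to $\mu$, with $h=\W(u^q\sigma)$, we obtain $\W\mu\le Cu$. Hence $V^\gamma\le Cu$ for every solution.

Finally, let $q>0$ and $r>0$. If $u$ is as in (iv), then
$$\W(V^{q\gamma}\sigma)\le C(\W\sigma+u)\le CV^\gamma,$$
and Lemma \ref{improve} gives (ii). Conversely, (i) yields \eqref{gain} with $s'=s=\gamma$. So $w=V^{\gamma-1}\W\sigma\le V^\gamma$ satisfies $\W(w^q\sigma)\le Cw$. Lemma \ref{expos}, with $0$ in place of $r$, gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Optimality is proved in Section \ref{opt}. Put $v=\W\sigma$, $\sigma_k=\sigma_{\{v>2^k\}}$ and $b_k=2^{k(\gamma-1)}\W\sigma_k$ for $k\in\mathbb Z$. Then $\Pp_\rho\sigma\approx\|(b_k)\|_{\ell^\rho}$. By Lemma \ref{expos}, every solution satisfies $u^q\sigma\ge c\sum_k2^{kq\gamma}\sigma_k$. The lower bound follows from \eqref{KM} and \eqref{mink}.

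Let $\rho=\min(1,m-q)$, and suppose that $\Pp_\rho\sigma\not\equiv\infty$. Then $v<\infty$ $\sigma$-a.e. By Lemma \ref{dom}(i), $\W(\sigma-\sigma_k)\le C2^k$. So for a small $c>0$ we have $\W\sigma_k(x)\ge cv(x)$ whenever $2^k\le cv(x)$. Therefore $v^\gamma\le C\sup_kb_k\le C\,\Pp_\rho\sigma$.

For a ball $B$, apply \eqref{kolm} to the restriction of $\sigma$ to $B\cap\{2^k<v\le2^{k+1}\}$, and sum over $k$. This gives
$$\kappa(\sigma_B)^q\le C\sum_k2^{kq}\sigma_k(B)^{1/\gamma}.$$
Since $q=(\gamma-1)(m-q)$ and $m/\gamma=m-q$, we deduce that
$$\K\sigma(x)\le C\int_0^\infty\Bigl\|\bigl(2^{k(\gamma-1)}D_t\sigma_k(x)\bigr)_k\Bigr\|_{\ell^{m-q}}\frac{dt}t\le C\,\|(b_k(x))\|_{\ell^\rho}.$$
The last step uses $\ell^1\subset\ell^{m-q}$ if $m-q\ge1$, and Minkowski's inequality otherwise. Existence and the upper bound now follow from \eqref{intrinsic} and the criterion stated with it.
\end{proof}

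\begin{proof}[Proof of Theorem \ref{thmC}{\rm(i)}]
Let $h=\W(u_2^q\sigma_2)\approx u_2$. By Lemma \ref{expos}, $\W\sigma_1\le\W\sigma_2\le Ch^{1/\gamma}$. So $\sigma_1$ is diffuse, by Lemma \ref{dom}(iii).

Fix $x$ with $h(x)<\infty$, and put $\lambda=2a\W\sigma_2(x)$ and $E=\{\W\sigma_2>\lambda\}$. Outside $E$ we have $h^q\le\lambda^q(h/\W\sigma_1)^q$. By Lemma \ref{dom}(ii),
$$\W(h^q\chi_{E^c}\sigma_1)(x)\le C\lambda\,h(x)^{q/m}\le Ch(x).$$
On $E\cap B(x,t)$, estimate \eqref{tail} gives $\W\sigma_1\le\W\sigma_2\le2\W(\chi_{B(x,2t)}\sigma_2)$. By Lemma \ref{order},
$$\int_{E\cap B(x,t)}h^q\,d\sigma_1\le C\int_{B(x,2t)}h^q\,d\sigma_2\qquad\text{for all }t>0.$$
Hence $\W(h^q\chi_E\sigma_1)(x)\le C\W(h^q\sigma_2)(x)\le Ch(x)$. Altogether $\W(h^q\sigma_1)\le Ch$, and Lemma \ref{expos} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $u$ be a solution and $\omega=u^q\sigma$. Then $\W\omega<\infty$ and $u^q>0$ $\sigma$-a.e., so $\sigma$ is diffuse. If $u(x)<\infty$, put $\lambda=r+aK\W\omega(x)\le Cu(x)$ and $\nu=K^m\omega_{B(x,2t)}$. By \eqref{KM} and \eqref{tail}, $u\le\lambda+\W\nu$ on $B(x,t)$. Since $q<0$,
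$$M(B(x,t),\lambda)\le(K^m+1)\,\omega(B(x,2t)).$$
Thus $r+\Ss\sigma\le Cu$.

Conversely, let $\sigma$ be diffuse and $\Ss\sigma(x)<\infty$. Take $\lambda>0$ for which the quantity $S$ in braces in the definition of $\Ss\sigma(x)$ is finite. By Lemma \ref{exneg}, it suffices to find a potential $h$ with $h(x)+\W(h^q\sigma)(x)\le CS$.

For $j\in\mathbb Z$, let $B_j=B(x,2^j)$ and $M_j=M(B_j,\lambda)+\lambda^m2^{jd-|j|}$. Then $\sum_j(2^{-jd}M_j)^{1/m}\le CS$. Convolution with a geometrically decaying sequence is bounded on $\ell^{1/m}$, so
\begin{equation}\label{hardy}
\sum_k\Bigl(2^{-kd}\sum_{j\le k+1}M_j\Bigr)^{1/m}\le CS.
\end{equation}
Choose $\nu_j$ with $\|\nu_j\|+\int_{B_j}(\lambda+\W\nu_j)^qd\sigma\le M_j$, and put $\nu=\sum_j\chi_{\R^n\setminus B_{j-2}}\,\nu_j$. If $y\in B_j\setminus B_{j-1}$, then $B(y,2^{j-2})$ misses $B_{j-2}$. Therefore
$$\lambda+\W\nu_j(y)\le\lambda+C(2^{-jd}M_j)^{1/m}+\W\nu(y)\le C_0S+\W\nu(y).$$
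Set $h=C_0S+\W\nu$. Since $\sigma(\{x\})=0$, both $\nu(B_k)$ and $\int_{B_k}h^qd\sigma$ are at most $\sum_{j\le k+1}M_j$. Now \eqref{hardy} gives the required bound.
\end{proof}

\begin{rmk}
The value of $d$ enters Section \ref{wolff} only through $0<d<n$, and \eqref{intrinsic} is proved in \cite{CV2,V} for the potentials $\W_{\alpha,p}$, where $d=n-\alpha p$. So for $q>0$ the same proofs give Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} for the equation $u=r+\W_{\alpha,p}(u^q\sigma)$. One replaces $p$-superharmonic functions by potentials, $\mathcal G$ by $\W_{\alpha,p}$, and the $p$-capacity by the $(\alpha,p)$-capacity. The case $p=2$ is the equation $(-\Delta)^\alpha u=\sigma u^q$ with $0<\alpha<n/2$.
\end{rmk}

\section{Counterexamples}\label{examples}

In this section $0<q<m$ and $r=0$. We denote by $\ell_E$ the normalized Lebesgue measure on $E$. The constants $c,C$ do not depend on the large integer $N$.

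\subsection{Optimality in Theorem \ref{thmB}}\label{opt}
Take distinct points $x_1,\dots,x_N$ with $|x_i|\ge1$. Put
$$B_i=B(x_i,\varepsilon_i),\quad\omega_i=|x_i|^d\ell_{B_i},\quad H_i=(|x_i|/\varepsilon_i)^{d/m},$$
and let $\omega=\sum\omega_i$ and $\sigma=\sum H_i^{-q}\omega_i$. Choose the radii so small that $H_{i+1}\ge2H_i$ and that, on $B_i$, we have $\W\omega\approx H_i$ and $\W\sigma\approx\lambda_i:=H_i^{1/\gamma}$. Lemma \ref{expos} with $w=\W\omega$ gives $u\approx H_i$ on $B_i$, and so $u\approx\W\omega$ by \eqref{KM}.

We have $\W\sigma_{B_i}(0)\approx\lambda_i^{1-\gamma}$, and the $\lambda_i$ grow at least geometrically. Hence $\Pp_\rho\sigma(0)\approx N^{1/\rho}$. On the other hand, $u(0)\approx N^{1/m}$ if all $|x_i|=1$, and $u(0)\approx N$ if $|x_i|=2^i$. So a lower bound by $\Pp_\rho\sigma$ requires $\rho\ge\max(1,m)$, and an upper bound requires $\rho\le1$.

Next let $\sigma=|x|^{-n+dq/m}\chi_{\{2^{-N}<|x|<1\}}$. Then $\W\sigma(x)\le C\max(|x|,2^{-N})^{-d/(m\gamma)}$. It follows that $\sigma(\{\W\sigma>\lambda\})\le C\min(1,\lambda^{-q\gamma})$, and that this set is empty for $\lambda>C2^{Nd/(m\gamma)}$. So $\Pp_\rho\sigma(x_0)\le CN^{1/\rho}$ when $|x_0|=2$. Testing with $\nu=\delta_0$ gives $\kappa(\sigma)^q\ge cN$, and then $u(x_0)\ge cN^{1/(m-q)}$ by \eqref{intrinsic}. Thus an upper bound also requires $\rho\le m-q$.

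\subsection{Proof of Theorem \ref{thmC}(ii)}
Let $m<1$. We first construct $\mu,\widetilde\mu\in L^1$, of mass at most $1$ and carried by $B=B(0,1)$, such that
\begin{equation}\label{goal}
\kappa(\mu)\le C,\qquad\kappa(\widetilde\mu)\ge cN^{\frac1m-1},\qquad\W\widetilde\mu\le C\,\W\mu.
\end{equation}

\emph{Step 1: a self-similar measure.}
Let $\eta=N^{-1/d}\le1/12$ and $Z=B(0,4^{-N-1})$. Define
$$\phi_j(y)=4^{-j}(e_1+\eta y),\qquad j=1,\dots,N.$$
The balls $\phi_j(3B)$ are disjoint and lie in $\frac12B$. For $1\le j\le N+1$ put $\pi_j=c_N4^{-jd}$, where $c_N\approx1$ is chosen so that $\sum\pi_j=1$.

For a word $I=j_1\dots j_k$ in the letters $1,\dots,N$, of length $|I|=k\ge0$, put $\phi_I=\phi_{j_1}\circ\dots\circ\phi_{j_k}$ and $\pi_I=\pi_{j_1}\cdots\pi_{j_k}$. The probability measure $\omega=\pi_{N+1}\sum_I\pi_I\ell_{\phi_IZ}$ satisfies
$$\omega=\pi_{N+1}\ell_Z+\sum_{j=1}^N\pi_j(\phi_j)_\#\omega,$$
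where $\#$ denotes the image measure. With $\Lambda=(c_NN)^{1/m}\ge2$, scaling gives $\W(\pi_j(\phi_j)_\#\omega)\circ\phi_j=\Lambda\W\omega$. Since $\W\omega\ge c$ on $B$,
\begin{equation}\label{low}
\W\omega\ge c\Lambda^{|I|}\quad\text{on }\phi_IB.
\end{equation}

Note that $\omega(B(0,t))\le C\min(t^d,1)$. A ball of radius $4^{-N-1}$ centered in $Z$ misses every $\phi_jB$. Splitting the integral that defines $\W\omega$ at this radius, we get $\W\omega\le CN$ on $Z$. Similarly, a ball of radius $4^{-j-1}$ centered in $\phi_jB$ misses $Z$ and every $\phi_iB$ with $i\ne j$. Hence
$$\W\omega(\phi_jy)\le\Lambda\W\omega(y)+CN,\qquad y\in B.$$
By induction,
\begin{equation}\label{up}
\W\omega\le CN\Lambda^{|I|}\quad\text{on }\phi_IZ.
\end{equation}

\emph{Step 2: the two measures.}
Let $\Gamma=B\setminus\frac12B$ and $\theta_I=\pi_{N+1}\pi_I(N\Lambda^{|I|})^{-q}$. Define $\mu=\sum_I\mu_I$ and $\widetilde\mu=\sum_I\widetilde\mu_I$, where
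$$\mu_I=\theta_I\,\ell_{\phi_IZ},\qquad\widetilde\mu_I=\frac{\theta_I}N\sum_{j=1}^N\ell_{\phi_{Ij}\Gamma}.$$
By \eqref{up}, $\mu\le C(\W\omega)^{-q}\omega$. So $\kappa(\mu)\le C$ by \eqref{kolm}. By \eqref{low},
$$\kappa(\widetilde\mu)^q\ge\int(\W\omega)^qd\widetilde\mu\ge c\sum_I\theta_I\Lambda^{q(|I|+1)}=c\,(\Lambda/N)^q.$$
This proves the first two assertions of \eqref{goal}.

\emph{Step 3: comparison of the potentials.}
We first show that $\W\widetilde\mu_I\le C\W\mu_I$. By scaling, we may take $I$ empty and replace $\theta_I$ by $1$. Put $R=|y|+4^{-N}$. Then $\W\ell_Z(y)\ge cR^{-d/m}$ and $T_{R/4}\widetilde\mu_I(y)\le CR^{-d/m}$. The ball $B(y,R/4)$ meets $\phi_jB$ only if $4^{-j}\approx R$. There are boundedly many such $j$, and for each of them
$$\W(N^{-1}\ell_{\phi_j\Gamma})\le C\bigl(N(\eta4^{-j})^d\bigr)^{-1/m}\le CR^{-d/m}.$$
This gives the claim.

Now fix $Q=B(y,t)$ and consider the words $I$ with $\widetilde\mu_I(Q)>0$. If the radius of $\phi_IB$ is at most $t$, then $\phi_IB\subset B(y,3t)$. Since $\|\widetilde\mu_I\|=\|\mu_I\|$, these words together contribute at most $\mu(B(y,3t))$ to $\widetilde\mu(Q)$.

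For each remaining word, $Q\subset\phi_I(3B)$. So of any two remaining words, one is an initial segment of the other. Their lengths cannot differ by two or more. Otherwise, with $I$ the shorter word, $Q$ would lie in some $\phi_{Ij}(\frac12B)$, which is $\widetilde\mu_I$-null. Thus at most two words remain, and
$$D_t\widetilde\mu(y)\le C\Bigl(D_{3t}\mu(y)+\sum_ID_t\widetilde\mu_I(y)\Bigr).$$
Integrate in $t$ and use the left inequality in \eqref{mink}, where $\max(1,m)=1$. We obtain
$$\W\widetilde\mu\le C\W\mu+C\sum_I\W\mu_I\le C\W\mu.$$
This completes the proof of \eqref{goal}.

\emph{Step 4: conclusion.}
Choose pairs $\mu^{(i)},\widetilde\mu^{(i)}$ as in \eqref{goal} with $\kappa(\widetilde\mu^{(i)})^q\ge8^i$, and set
$$\sigma_2=\sum_{i\ge1}2^{-i}\mu^{(i)},\qquad\sigma_1=\sigma_2+\sum_{i\ge1}4^{-i}\widetilde\mu^{(i)}.$$
By \eqref{mink} and \eqref{goal},
$$(\W\sigma_2)^m\le(\W\sigma_1)^m\le(\W\sigma_2)^m+C\sum_i4^{-i}(\W\mu^{(i)})^m\le C(\W\sigma_2)^m.$$
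As a function of the measure, $\kappa^q$ is monotone, countably subadditive, and homogeneous of degree one. Hence $\kappa(\sigma_2)<\infty$ and $\kappa(\sigma_1)=\infty$. Both measures are finite and carried by $B$, so $\W\sigma_2\not\equiv\infty$ and $\K\sigma_2\not\equiv\infty$, whereas $\K\sigma_1\equiv\infty$. By the criterion stated with \eqref{intrinsic}, problem \eqref{eq1} is solvable for $\sigma_2$ and not for $\sigma_1$. \qed

\end{document}
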